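\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\def\XX{{\bf X}}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\RR{{\mathbb R}}

\begin{document}

\begin{center}
{\Large\sc Vanishing Hessians of Witt index one}
\footnotetext{2020 {\it Mathematics Subject Classification}: 14J70, 14R15, 11E04, 13N15, 35J96.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Gordan--Noether problem asks for all polynomials whose Hessian determinant vanishes identically. We solve it, over any field of characteristic zero, when the Hessian quadratic form has Witt index at most one. There is no bound on the degree, the number of variables or the rank. Such a polynomial is either degenerate or given by an explicit one-parameter normal form, and in the second case its gradient image is a scroll. Over the reals, the hypothesis holds as soon as the Hessian has at most one negative eigenvalue at a single point of maximal rank. The classical results in small dimension and small rank are special cases, and the conclusion fails in Witt index two. We also determine the real solutions whose Hessian has at most one negative eigenvalue everywhere, and prove that Hesse's claim holds for the homogeneous ones.
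\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero, let $f\in k[\XX]=k[X_1,\ldots,X_n]$, and let $H$ be the Hessian matrix of $f$. Call $f$ {\em degenerate} if its derivative along some nonzero vector of $k^n$ is constant. For a form of degree at least two, this means that $V(f)$ is a cone. A degenerate polynomial has $\det H=0$, and Hesse \cite{Hesse} asserted the converse for forms. Gordan and Noether \cite{GN} proved the assertion for $n\leq 4$, disproved it for $n\geq 5$ and found all counterexamples in five variables. They left the following problem.

\begin{Question}\label{GNproblem}
What are the non-degenerate polynomials with $\det H=0$?
\end{Question}

The classifications known to us bound the size or the rank of $H$. Forms in five variables were revisited in \cite{Franchetta}, \cite{Lossen} and \cite{GaRe}. Cubics in at most seven variables are treated in \cite{Perazzo} and \cite{GoRu}. Arbitrary polynomials in three variables were classified by de Bondt and van den Essen \cite{BE}, and in four variables by de Bondt \cite{B4}. The work closest to ours is \cite{Brank}, where bounds on the number of variables are replaced by bounds on the rank; in particular, it classifies the forms of Hessian rank four. In higher dimension there are the constructions of Gordan--Noether and Permutti (see \cite{CRS}), and examples of a different kind \cite{GRS}.

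We measure the size of $H$ in another way. It defines a quadratic form over the field $F=k(\XX)$, and we let $w(f)$ be the Witt index of its nonsingular part. If $f$ is a form, we let $w'(f)\leq w(f)$ be the same invariant for the restriction of $H$ to $\ker df$. Our main result answers Question~\ref{GNproblem} when either number is at most one.

\begin{Theorem}\label{main}
Let $f\in k[\XX]$ be non-degenerate, with Hessian matrix of rank $r<n$. Assume one of the following:
\begin{enumerate}
\item[{\rm (A)}] $w(f)\leq 1$;
\item[{\rm (B)}] $f$ is a form and $w'(f)\leq 1$.
\end{enumerate}
Then, after a $k$-linear change of coordinates, the variables split as $\xx=(x_1,\ldots,x_j)$ and $\yy=(y_1,\ldots,y_{n-j})$, with $1\leq j\leq r-1$, and
\begin{equation}\label{normalform}
f=L_0(s,\yy)+g\bigl(L_1(s,\yy),\ldots,L_{\rho}(s,\yy)\bigr),\qquad \rho=r-1-j.
\end{equation}
Here $s\in k(\xx)$ is nonconstant, the $L_i$ are linear forms in $\yy$ with coefficients in $k(s)$, and $g\in k(\xx)[T_1,\ldots,T_\rho]$. In case {\rm (B)} one can take $s$ homogeneous of degree zero and $L_0=0$.

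Conversely, any polynomial of the shape {\rm (\ref{normalform})} has Hessian rank at most $j+\rho+1$.
\end{Theorem}

One always has $w(f)\leq r/2$ and $w'(f)\leq (r-1)/2$. Thus the theorem covers all polynomials of rank at most three and all forms of rank at most four, including the quinary forms of Gordan and Noether. It also applies in arbitrarily large rank (Examples~\ref{ex1} and \ref{ex2}), and its hypothesis can be certified at a single point (Lemma~\ref{specialize}).

We do not solve Question~\ref{GNproblem} in full generality. In Witt index two there are solutions which are not of the shape (\ref{normalform}); see Example~\ref{sharp}.

Several ingredients of the proof are classical. The invariance of the gradient along the kernel of $H$ is due to Gordan and Noether. The operators $C_h$ below are the splitting tensors of submanifold theory, and our use of their integrability condition is in the spirit of the analysis of Euclidean hypersurfaces of rank two by Dajczer and Gromoll \cite{DG}. Anisotropy of the Hessian was used by de Bondt \cite{B3} for the companion equation $\det H\in k^*$. The main new step is Proposition~\ref{flag}, which controls the derivatives of an isotropic flag attached to $f$, in any rank.

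\medskip

The paper is organized as follows. Section 2 collects tools on quadratic forms and rational vector fields. In Section 3 we construct the flag and prove Theorem~\ref{main}. Section 4 deals with real polynomials. If the Hessian has at most one negative eigenvalue everywhere, then $s$ turns out to be a linear form and $g$ to be convex; this yields Hesse's claim for such forms in any number of variables. Section 5 contains the cases of small rank and the examples.

\section{Preliminaries}

\subsection{Tools from quadratic forms}

The {\sc Witt index} of a symmetric bilinear form is the largest dimension of a totally isotropic subspace of its quotient by the radical. A nonsingular form is {\sc anisotropic} if its Witt index is zero. If a nonsingular form has Witt index one and $e\neq 0$ is isotropic, then $e^\perp/\langle e\rangle$ is anisotropic.

\begin{Lemma}\label{specialize}
Let $A$ be a symmetric matrix over $F$ which is regular at $z\in k^n$. If $A$ and $A(z)$ have the same rank, then the Witt index of $A$ over $F$ is at most that of $A(z)$ over $k$.
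\end{Lemma}
\begin{proof}
Passing to a principal submatrix, assume that $A(z)$ is nonsingular. A totally isotropic subspace over $F$ meets the standard lattice over the discrete valuation ring $k[\XX]_{(X_n-z_n)}$ in a direct summand. It therefore reduces to a totally isotropic subspace of the same dimension for $A|_{X_n=z_n}$. Repeat with the remaining variables.
\end{proof}

\begin{Lemma}\label{nilspace}
Let $(W,\langle\ ,\ \rangle)$ be a nonsingular quadratic space of Witt index at most one over $F$. Let $\mathcal C\neq 0$ be a vector space of nilpotent self-adjoint operators on $W$. Then there is an isotropic vector $e\neq 0$ such that every $C\in\mathcal C$ has the form
\begin{equation}\label{shape}
Cu=\langle e,u\rangle\, a+\langle a,u\rangle\, e\qquad\text{for a unique } a\in e^\perp .
\end{equation}
\end{Lemma}
\begin{proof}
Consider first a single operator $C\neq 0$, with $C^m\neq 0=C^{m+1}$. Since $2m\geq m+1$, the image of $C^m$ is totally isotropic. Hence it is a line $Fe$, and $Ce=0$. The same argument shows that a nilpotent self-adjoint operator on an anisotropic space is zero. So $C$ induces zero on $e^\perp/Fe$, and the symmetric form $\langle Cu,w\rangle$ vanishes on $e^\perp\times e^\perp$. This gives (\ref{shape}) for a unique $a$, and $Ce=0$ gives $a\in e^\perp$. Note that
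$$C^2u=\langle a,a\rangle\langle e,u\rangle\, e .$$
Thus $C^2$ has rank at most one. If $C^2=0$, then $a\in Fe$ and $C$ has rank one.

It remains to see that one vector $e$ serves for all of $\mathcal C$. If all squares vanish this is clear, because the sum of two self-adjoint operators of rank one with different images has rank two.

Otherwise, fix $C$ with $C^2\neq 0$, and let $C'\in\mathcal C$. The operator $(C+tC')^2$ has rank one over $F(t)$. By Gauss's lemma it equals $q(t)\langle \varepsilon(t),\cdot\,\rangle\,\varepsilon(t)$, where $q\in F[t]$ and $\varepsilon(t)$ is a polynomial vector with coprime entries. Comparing degrees gives $\varepsilon=\varepsilon_0+t\varepsilon_1$. By nilpotency $\varepsilon(t)$ is isotropic, so $\varepsilon_0,\varepsilon_1$ span a totally isotropic subspace. This subspace is the image $Fe$ of $C^2$. Hence $C+tC'$ has the form (\ref{shape}), with this $e$, for all but finitely many $t\in F$. The same then holds for $C'$.
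\end{proof}

\subsection{Rational vector fields}

We regard $u\in F^n$ as a vector field, and let $D_u=\sum u_i\,\partial/\partial X_i$ act entrywise on vectors, covectors and matrices. The Jacobian matrix of $v\in F^n$ is the $F$-linear map $u\mapsto D_uv$.

The {\sc echelon basis} of a subspace $K\subset F^n$ is its basis in reduced echelon form. If $D_uK\subset K$, then $D_u$ kills the echelon basis, since the derivative of a basis vector is an element of $K$ whose pivot coordinates vanish.

Suppose that $e\in F^n$ satisfies $D_ee=0$, and let $E$ be its Jacobian matrix. The $k$-algebra homomorphism
$$\sigma=\exp(tD_e)\colon F\longrightarrow F[[t]]$$
sends $\XX$ to $\XX+te$. We call it the {\sc translation along} $e$. It has three properties which will be used repeatedly:
\begin{itemize}
\item it fixes every function killed by $D_e$;
\item it maps $k[\XX]$ into $F[t]$;
\item it obeys the chain rule $d(\sigma G)=\sigma(dG)\circ(1+tE)$ for $G\in F$.
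\end{itemize}

We shall also use L\"uroth's theorem in the following form: a subfield of $k(\XX)$ which contains $k$ and has transcendence degree one over $k$ equals $k(s)$ for some $s$ (see \cite[Chapter 1]{Schinzel}).

\begin{Lemma}\label{pencil}
Let $s=p/q$ be nonconstant, with $p,q\in k[\XX]$ coprime, and set
$$P=\{v\in k^n: D_vp=D_vq=0\}.$$
If $V\in k(t)^n$ satisfies $ds(V(s))=ds(V'(s))=0$, then $V\in P\otimes_k k(t)$.
\end{Lemma}
\begin{proof}
The kernel of the map $k(t)[\XX]\to F$, $t\mapsto s$, is generated by the irreducible polynomial $\Phi=p-tq$. The equation $ds(V(s))=0$ says that $D_V\Phi$ lies in this kernel. Its degree in $\XX$ is smaller than that of $\Phi$, so $D_V\Phi=0$. Likewise $D_{V'}\Phi=0$. Differentiating $D_V\Phi=0$ with respect to $t$ gives $D_{V'}\Phi-D_Vq=0$. Therefore $D_Vq=0$, and then $D_Vp=0$. These are linear conditions on $V$ with coefficients in $k$.
\end{proof}

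\section{Hessians. I: arbitrary ground field}

In this section $f$ satisfies the hypotheses of Theorem~\ref{main}. We view $H$ both as a bilinear form and as a map from vectors to covectors. Let $N\subset F^n$ be its kernel, and let $T$ be the symmetric trilinear form of third derivatives of $f$.

\subsection{The splitting operators}

Differentiating $Hh=0$ gives
\begin{equation}\label{Th}
T(h,u,w)=-H(D_uh,w)\qquad (h\in N,\ u,w\in F^n).
\end{equation}
The left side is symmetric in $u$ and $w$. Hence $u\mapsto D_uh$ preserves $N$ and induces a self-adjoint operator $C_h$ on $F^n/N$. The map $h\mapsto C_h$ is $F$-linear.

\begin{Lemma}\label{nilpotent}
The operators $C_h$ are nilpotent, and they are not all zero.
\end{Lemma}
\begin{proof}
Let $h$ be a $k$-linear combination of the echelon basis of $N$, with Jacobian matrix $J$. Since $D_hN\subset N$, we have $D_hh=0$. Moreover $D_h(df)=Hh=0$, so the translation $\sigma$ along $h$ fixes $df$. By the chain rule, $\sigma(H)(1+tJ)=H$. As $\sigma(H)$ is polynomial in $t$, we get $HJ^m=0$ for large $m$. Thus $C_h$ is nilpotent.

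Nilpotency is a polynomial condition on the coefficients of $h$ in the echelon basis, and $k$ is infinite. So it holds for every $h\in N$.

If all $C_h$ were zero, then $N$ would be stable under every $D_u$. Its echelon basis would be constant, and $f$ would be degenerate.
\end{proof}

Put $U=F^n$ in case (A) and $U=\ker df$ in case (B). In the latter case, with $\delta=\deg f$, Euler's formula gives
$$H\XX=(\delta-1)\,df,\qquad H(\XX,\XX)=\delta(\delta-1)f\neq 0,\qquad T(\XX,\cdot,\cdot)=(\delta-2)H.$$
So $F^n=F\XX\oplus U$ is an orthogonal decomposition and $N\subset U$. By (\ref{Th}), each $C_h$ kills $\XX$, and therefore preserves $U/N$.

In both cases Lemma~\ref{nilspace} applies to $U/N$. It provides an isotropic vector $e\in U\setminus N$. Set
$$\xi=He,\qquad K=N\oplus Fe,\qquad M=\ker\xi,$$
so that $N\subset K\subset M$. For every $h\in N$ there is a vector $a_h\in M\cap U$ with
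\begin{equation}\label{Dh}
D_uh\equiv \xi(u)\,a_h+H(a_h,u)\,e \pmod N\qquad (u\in F^n).
\end{equation}
In case (B), both sides vanish modulo $N$ for $u=\XX$. The class of $a_h$ modulo $N$ is unique and $F$-linear in $h$. Furthermore,
\begin{equation}\label{aniso}
(M\cap U)/K\ \text{ is anisotropic.}
\end{equation}
We may replace $e$ by any vector of $K\setminus N$. This only rescales $\xi$ and the $a_h$.

\subsection{The isotropic flag}

Let $E$ be the Jacobian matrix of $e$.

\begin{Lemma}\label{focal}
Suppose that $D_ee=0$ and $E(M)\subset M$, and let $\sigma$ be the translation along $e$. Then:
\begin{enumerate}
\item[{\rm (a)}] $\xi\circ E=0$ and $\sigma(df)=df+t\xi$;
\item[{\rm (b)}] $\sigma$ fixes the echelon basis of $N$, and $\sigma(H)v=Hv$ for all $v\in K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Since $D_e^2f=H(e,e)=0$, we have $\sigma f=f+t\,df(e)$. Taking differentials gives
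$$\bigl(\sigma(df)-df\bigr)\circ(1+tE)=t\xi .$$
By hypothesis $\xi\circ E=\kappa\xi$ for some $\kappa\in F$. Hence $\sigma(df)-df=t\xi/(1+\kappa t)$. The left side is polynomial in $t$, so $\kappa=0$.

(b) By (\ref{Dh}), $D_eN\subset N$. So $\sigma$ fixes the echelon basis of $N$, and consequently $\sigma(H)$ kills $N$. Differentiating $\sigma(df)=df+t\xi$ with respect to $t$ gives $\sigma(H)e=\xi$.
\end{proof}

\begin{Proposition}\label{flag}
One has $D_uK\subset K$ for all $u\in M$, and $D_uK\subset M$ for all $u\in F^n$.
\end{Proposition}
\begin{proof}
By (\ref{Dh}), the derivatives of elements of $N$ satisfy both inclusions. It suffices to prove that
\begin{equation}\label{goal}
E(M)\subset K,
\end{equation}
a condition which does not depend on the choice of $e\in K\setminus N$. Indeed, (\ref{goal}) gives the first assertion. We may then choose $e$ in the echelon basis of $K$, so that $D_ee=0$, and Lemma~\ref{focal}(a) gives the second.

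Fix $h\in N$, and write $a=a_h$ and $\alpha=Ha$. Both $\xi$ and $\alpha$ vanish on $K$. By (\ref{Dh}),
$$D_wh=\xi(w)\,a+\alpha(w)\,e+\theta(w)$$
for an $F$-linear map $\theta\colon F^n\to N$. Put $\omega(u,w)=(D_u\xi)(w)-(D_w\xi)(u)$. For constant vectors $u,w$, expand $D_uD_wh=D_wD_uh$ and apply (\ref{Dh}) to $\theta(u)$ and $\theta(w)$. Modulo $K$ one finds
\begin{equation}\label{flat}
\omega(u,w)\,a\equiv \alpha(u)Ew-\alpha(w)Eu+\xi(u)\bigl(D_wa-a_{\theta(w)}\bigr)-\xi(w)\bigl(D_ua-a_{\theta(u)}\bigr).
\end{equation}
Both sides are $F$-bilinear, so this holds for all $u,w\in F^n$.

Suppose first that $a_h\in K$ for every $h\in N$. By Lemma~\ref{nilpotent} we can choose $h$ so that $a=e$. Then $\alpha=\xi$, and (\ref{flat}) becomes $\xi(u)Ew\equiv\xi(w)Eu$. Taking $u\in M$ and $w\notin M$ proves (\ref{goal}).

From now on assume that $a\notin K$. By (\ref{aniso}),
$$\nu:=\alpha(a)=H(a,a)\neq 0 .$$
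Differentiating $He=\xi$ gives
\begin{equation}\label{Te}
T(e,u,w)=(D_u\xi)(w)-H(Eu,w),
\end{equation}
whence $\omega(u,w)=H(Eu,w)-H(Ew,u)$. For $u=a$ and $w\in M$, relation (\ref{flat}) reads
\begin{equation}\label{flatM}
\omega(a,w)\,a\equiv \nu\,Ew-\alpha(w)\,Ea \pmod K .
\end{equation}
Suppose moreover that $\alpha(w)=0$. Applying $\alpha$ to (\ref{flatM}) gives
$$\alpha(Ew)=\omega(a,w)=H(Ea,w)-\alpha(Ew).$$
Therefore
\begin{equation}\label{Ew}
Ew\equiv\frac{H(Ea,w)}{2\nu}\,a\pmod K\qquad (w\in M\cap\ker\alpha).
\end{equation}

\smallskip
\noindent{\bf Step 1.} {\em $E(K)\subset K$ and $E(M)\subset M$.}

Put $c=\xi(Ea)$. By (\ref{Ew}) with $w=e$, we have $\xi(Ee)=0$ and $\alpha(Ee)=c/2$. Now apply $\xi$ to (\ref{flat}), with $u=e$ and $\xi(w)=1$. Since $\xi$ kills $Ee$ and all the vectors $a_h$, the result is $\xi(D_ea)=0$. As $\xi(a)=0$, it follows that $(D_e\xi)(a)=0$. Thus (\ref{Te}) gives
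$$T(e,e,a)=-\alpha(Ee)=-c/2 .$$
On the other hand, applying $D_a$ to $H(e,e)=0$ gives $T(a,e,e)=-2c$. Hence $c=0$, that is, $Ea\in M$. Both inclusions now follow from (\ref{Ew}), because $M=Fa\oplus(M\cap\ker\alpha)$ and $H(M,K)=0$.

\smallskip
In particular $D_vK\subset K$ for $v\in K$. We now choose $e$ in the echelon basis of $K$, so that $D_ee=0$. We also choose $h$ in the echelon basis of $N$, still with $a_h\notin K$; this is possible by linearity. Everything above applies to these choices. Let $\sigma$ be the translation along $e$.

\smallskip
\noindent{\bf Step 2.} {\em $\alpha(E^ia)=0$ for all large $i$.}

Let $J$ be the Jacobian matrix of $h$, and let $B=D_hH$. By (\ref{Th}), $B=-HJ$. Lemma~\ref{focal}(b) gives $\sigma h=h$. So $\sigma(B)$ is polynomial in $t$, and $\sigma(J)(1+tE)=J$ by the chain rule. For $u\in M$ we have $Ju\equiv\alpha(u)e$ modulo $N$. Using Lemma~\ref{focal}(b) again,
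$$\sigma(B)(1+tE)u=-\sigma(H)Ju=-\alpha(u)\,\xi .$$
Since $M$ is stable under $E$, this yields
$$\sigma(B)\,a=-\sum_{i\geq 0}(-t)^i\alpha(E^ia)\,\xi .$$
The left side is a polynomial in $t$, which proves the claim.

\smallskip
\noindent{\bf Step 3.} {\em Conclusion.}

Write $Ea=\lambda a+b$, with $b\in M\cap\ker\alpha$. We have $b\in U$. Indeed, in case (B), applying $D_a$ to $df(e)=0$ gives $df(Ea)=-H(a,e)=0$.

By (\ref{Ew}), $Eb\equiv\mu a$ modulo $K$, where $\mu=H(b,b)/2\nu$. Since $E(K)\subset K$, the sequence $m_i=\alpha(E^ia)$ satisfies
$$m_0=\nu,\qquad m_1=\lambda\nu,\qquad m_{i+2}=\lambda m_{i+1}+\mu m_i .$$
It is eventually zero by Step 2. If $\mu\neq 0$, running the recurrence backwards would give $\nu=0$. So $\mu=0$. Then $m_i=\lambda^i\nu$, and so $\lambda=0$.

Finally, $H(b,b)=0$ forces $b\in K$, by (\ref{aniso}). Thus $Ea\in K$, and (\ref{Ew}) gives (\ref{goal}).
\end{proof}

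\subsection{The normal form}\label{nf}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v_1,\ldots,v_m$ be the echelon basis of $K$, where $m=n-r+1$. Put $c_i=df(v_i)$, and consider the field
$$F_0=\{G\in F: D_uG=0\text{ for all }u\in M\}.$$
The differentials of its elements are multiples of $\xi$, so its transcendence degree over $k$ is at most one. By Proposition~\ref{flag}, the entries of the $v_i$ lie in $F_0$. So do the $c_i$, because $D_uc_i=H(u,v_i)=0$ for $u\in M$.

These elements are not all constant: otherwise $Hv_i=dc_i=0$ for every $i$, contrary to $K\neq N$. By L\"uroth's theorem, $F_0=k(s)$ for a nonconstant $s$, and $M=\ker ds$. Write
$$v_i=V_i(s),\qquad c_i=\gamma_i(s),\qquad\text{with } V_i\in k(t)^n,\ \gamma_i\in k(t).$$

We have $V_i(s)\in M$. Also $D_uv_i=ds(u)\,V_i'(s)$ lies in $M$ for every $u$, by Proposition~\ref{flag}. Hence $V_i'(s)\in M$, and Lemma~\ref{pencil} shows that $V_i\in P\otimes k(t)$. Choose linear coordinates $(\xx,\yy)$ in which $P=\{\xx=0\}$. Then $s\in k(\xx)$, and
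\begin{equation}\label{system}
\sum_{l=1}^{n-j}V_{il}(s)\,\frac{\partial f}{\partial y_l}=\gamma_i(s)\qquad (1\leq i\leq m).
\end{equation}

Over the field $k(\xx)$ this is a system with constant coefficients. Choose a linear form $L_0$ over $k(s)$ with $L_0(v_i)=c_i$ for all $i$. Choose also a basis $L_1,\ldots,L_\rho$ of the linear forms in $\yy$ over $k(s)$ which vanish on all the $v_i$. Then $\rho=n-j-m=r-1-j$, and (\ref{system}) says that $f-L_0\in k(\xx)[L_1,\ldots,L_\rho]$. This is (\ref{normalform}).

In case (B) we have $K\subset\ker df$, so all $c_i$ vanish and we may take $L_0=0$. Moreover $\XX\in M$, so $s$ is homogeneous of degree zero.

Conversely, a polynomial of the shape (\ref{normalform}) satisfies a system (\ref{system}) with at least $n-j-\rho$ independent vectors $V_i(s)$. Differentiating the system shows that $HV_i(s)\in F\,ds$. So the kernel of $H$ has dimension at least $n-j-\rho-1$.
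\end{proof}

\begin{Corollary}\label{scroll}
Under the hypotheses of Theorem~\ref{main}, the closure $Z$ of the image of the gradient map of $f$ is a scroll. More precisely, it is the closure of the union of a rational one-parameter family of affine spaces of dimension $r-1$.
\end{Corollary}
\begin{proof}
By (\ref{system}), $Z$ lies in the closure of the union of the spaces
$$\Lambda_t=\{\zeta:\ \zeta(V_i(t))=\gamma_i(t),\ 1\leq i\leq m\},$$
for general $t$. That closure is irreducible of dimension at most $r$, while $\dim Z=r$.
\end{proof}

\section{Hessians. II: real polynomials}

\subsection{A condition at one point}

Over $\RR$, a form with $n_+$ positive and $n_-$ negative eigenvalues has Witt index $\min(n_+,n_-)$. Lemma~\ref{specialize} therefore gives the following.

\begin{Corollary}\label{onepoint}
Let $f\in\RR[\XX]$ be non-degenerate, with Hessian rank $r<n$, and let $z\in\RR^n$ be a point at which $H(z)$ has rank $r$. Assume that either
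\begin{enumerate}
\item[{\rm (a)}] $H(z)$ has at most one negative eigenvalue, or
\item[{\rm (b)}] $f$ is a form, $f(z)\neq 0$, and the restriction of $H(z)$ to $\ker df(z)$ has at most one negative eigenvalue.
\end{enumerate}
Then $f$ has the shape {\rm (\ref{normalform})} over $\RR$. The same holds with ``positive'' in place of ``negative''.
\end{Corollary}

\subsection{A condition at every point}

If the sign condition holds everywhere, the denominators disappear and one obtains an exact characterization.

\begin{Theorem}\label{global}
For a non-degenerate $f\in\RR[\XX]$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\det H=0$, and $H(z)$ has at most one negative eigenvalue for every $z\in\RR^n$.
\item[{\rm (b)}] In suitable linear coordinates $(x,y_1,\ldots,y_{n-1})$,
$$f=L_0(x,\yy)+g\bigl(x,L_1(x,\yy),\ldots,L_\rho(x,\yy)\bigr),\qquad \rho\leq n-3,$$
where the $L_i$ are linear forms in $\yy$ with coefficients in $\RR[x]$, and $g\in\RR[x,T_1,\ldots,T_\rho]$ is convex in $(T_1,\ldots,T_\rho)$ for every real $x$.
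\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (b). Then $\det H=0$ by the last assertion of Theorem~\ref{main}. Since $f$ is convex on each hyperplane $x=\text{const}$, no $H(z)$ has two negative eigenvalues.

Assume (a). By Lemma~\ref{specialize}, the results of Section 3 apply. We keep the notation of \S\ref{nf}, take $e$ in the echelon basis of $K$, and write $s=p/q$ in lowest terms.

\smallskip
\noindent{\bf Step 1.} {\em $H$ is positive semidefinite on $M$ at a general real point, and $(D_u\xi)(w)=0$ for $u,w\in M$.}

Differentiating Lemma~\ref{focal}(a) gives $\sigma(H)(1+tE)u=Hu+tD_u\xi$. For $u\in M$ we have $Eu\in K$, so $\sigma(H)Eu$ is a multiple of $\xi$ by Lemma~\ref{focal}(b). Hence
\begin{equation}\label{linear}
\sigma(H)(u,w)=H(u,w)+t\,(D_u\xi)(w)\qquad (u,w\in M).
\end{equation}
In particular, $(D_u\xi)(w)$ is symmetric on $M$.

Evaluate at a general real point $z$ and an arbitrary real number $t$. For the form $Q=H(z+te(z))$, the vector $e(z)$ is isotropic and $Qe(z)=\xi(z)\neq 0$. Suppose that $Q(u,u)<0$ for some $u\in\ker\xi(z)$. Then $e(z)$ lies in $u^\perp$ but not in its radical, so $Q$ is indefinite on $u^\perp$. This would give $Q$ two negative eigenvalues. Thus (\ref{linear}) is positive semidefinite for all real $t$, which proves both claims.

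\smallskip
\noindent{\bf Step 2.} {\em $p$ and $q$ have degree at most one.}

Let $\eta$ be a multiple of $\xi$ with one entry equal to $1$. For $u\in M$, Step 1 shows that $D_u\eta$ vanishes on $M$. It is then a multiple of $\eta$ whose normalized entry is zero, so $D_u\eta=0$. Also $D_u(\eta(\XX))=\eta(u)=0$. Hence the entries of $\eta$ and the function $\eta(\XX)$ lie in $F_0=\RR(s)$.

So the kernel of $\RR(t)[\XX]\to F$, $t\mapsto s$, contains a polynomial of degree one in $\XX$. This kernel is generated by $p-tq$, and the claim follows.

\smallskip
\noindent{\bf Step 3.} {\em The linear parts of $p$ and $q$ are dependent.}

Suppose not. The hyperplanes $\Pi_t=\{p=tq\}$ then contain the nonempty affine space $\Lambda=\{p=q=0\}$, and their union is dense in $\RR^n$. By Step 1 and continuity, $f$ is convex on each of them.

Fix a general real number $t_0$, and let $v=V_i(t_0)$. Since $v\in P$, it is parallel to $\Lambda$. By (\ref{system}), $D_vf=\gamma_i(t_0)$ on $\Pi_{t_0}$, hence on $\Lambda$. A finite convex function which is affine on one line is affine, with the same slope, on every parallel line \cite[\S 8]{Rockafellar}. So $D_vf=\gamma_i(t_0)$ on every $\Pi_t$, and therefore on $\RR^n$. This puts the $n-r+1$ independent vectors $V_i(t_0)$ in $N$, a contradiction.

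\smallskip
\noindent{\bf Step 4.} {\em Conclusion.}

By Steps 2 and 3, $\RR(s)=\RR(x)$ for a linear form $x$. Complete it to coordinates $(x,\yy)$. The span of $v_1,\ldots,v_m$ over $\RR(x)$ meets $\RR[x]^{n-1}$ in a direct summand. Hence there is a basis $L_1,\ldots,L_{n-1}$ of the $\RR[x]$-module of linear forms in $\yy$ whose first $\rho=r-2$ elements cut out this span.

We have $\RR[x,\yy]=\RR[x,L_1,\ldots,L_{n-1}]$. By (\ref{system}), the polynomial $\partial f/\partial L_i$ depends only on $x$ when $i>\rho$. This gives the expression in (b). By Step 1, $f$ is convex in $\yy$ for each real $x$. The $L_i$ remain a basis at every real value of $x$, so $g$ is convex as stated.
\end{proof}

\begin{Corollary}\label{hesse}
Let $f$ be a real form of degree at least two, in any number of variables, whose Hessian has at most one negative eigenvalue at every real point. Then $\det H=0$ if and only if $V(f)$ is a cone.
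\end{Corollary}
\begin{proof}
Suppose that $f$ is non-degenerate and $\det H=0$. Since $w'(f)\leq w(f)\leq 1$, we may run Section 3 in case (B). Then every element of $\RR(s)$ is homogeneous of degree zero. But Steps 1--3 above show that $\RR(s)$ contains a nonzero linear form, a contradiction. The converse is clear.
\end{proof}

\section{Special cases and examples}

\subsection{Small rank}

Theorem~\ref{main}(A) applies to every non-degenerate polynomial with $r\leq 3$ and $r<n$. In particular, it covers all non-degenerate solutions of $\det H=0$ in at most four variables (compare \cite{BE}, \cite{B4}). For forms we recover the theorem of Gordan and Noether \cite{GN} and its extension by de Bondt \cite{Brank}.

\begin{Corollary}
Let $f$ be a non-degenerate form of Hessian rank $r<n$. Then $r\geq 4$. If $r=4$, then in suitable coordinates
$$f\in k[x_1,x_2,\Delta],\qquad \Delta=\sum_i a_i(x_1,x_2)\,y_i,$$
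where the $a_i$ are binary forms of the same degree.
\end{Corollary}
\begin{proof}
If $r\leq 4$, then (B) holds. As $s$ is nonconstant of degree zero, we have $j\geq 2$. As $f$ is non-degenerate and $L_0=0$, we have $\rho\geq 1$. The equality $j+\rho=r-1$ forces $r=4$, $j=2$ and $\rho=1$. Rescale $L_1$ so that its coefficients are coprime binary forms of the same degree, and call the result $\Delta$. By Gauss's lemma, the coefficient of each power of $\Delta$ in $f$ is a polynomial.
\end{proof}

\subsection{Large rank}

\begin{Example}\label{ex1}
Let $p/q\in\RR(x_1,\ldots,x_j)$ be any nonconstant rational function, and let
$$f=(q^2y_1+pq\,y_2+p^2y_3)^2+x_1^2+\cdots+x_j^2 .$$
This has the shape (\ref{normalform}) with $s=p/q$ and $\rho=1$, so $r\leq j+2<n$. It is non-degenerate: if $D_vf$ is constant, then setting $\yy=0$ shows that $v$ has no $\xx$-component, and then $v=0$ because $q^2,pq,p^2$ are linearly independent.

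Near a general point of $\{\yy=0\}$, the Hessian has at least $j+1$ positive eigenvalues, hence at most one negative eigenvalue. So $w(f)\leq 1$. Thus arbitrary rational functions occur in the normal form, in contrast with Theorem~\ref{global}.
\end{Example}

\begin{Example}\label{ex2}
The cubic
$$f=x_1^2y_1+x_1x_2y_2+x_2^2y_3+z_1^3+\cdots+z_l^3$$
has Hessian rank $l+4$. At a real point with $(x_1,x_2)\neq 0$ and all $z_i>0$, its Hessian has signature $(l+2,2)$. We can choose the point so that $f<0$. The Euler vector then accounts for one negative eigenvalue, and Corollary~\ref{onepoint}(b) applies, for every $l$.
\end{Example}

\subsection{Witt index two}

\begin{Example}\label{sharp}
Neither bound in Theorem~\ref{main} can be raised to two. The polynomial
$$x_1y_1+x_2y_2+(x_1^3+x_2^3)y_3$$
is non-degenerate of Hessian rank four, so $w\leq 2$. The closure of its gradient image is a cylinder over the surface $\zeta_3=\zeta_1^3+\zeta_2^3$. The form
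$$x_1^3y_1+x_2^3y_2+x_3^3y_3+x_1x_2x_3y_4$$
is non-degenerate of Hessian rank six, so $w'\leq 2$. Its polar image is a cone over the projective surface $\zeta_4^3=\zeta_1\zeta_2\zeta_3$. Each of these surfaces contains only finitely many lines. So the conclusion of Corollary~\ref{scroll}, which follows from (\ref{normalform}) alone, fails in both cases.
\end{Example}

\begin{Question}
Do the solutions of $\det H=0$ with $w(f)=2$ fall into finitely many normal forms, independently of the rank?
\end{Question}

\end{document}
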